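\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\textbf{The exact stable range for the Milnor monodromy of Pure Braid Groups of the series $A$, $B$ and $D$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\lgr}{\longrightarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\OS}{OS}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\maketitle

{\small ABSTRACT. Let $F$ be the Milnor fibre of a reflection arrangement of type $A_n$, $B_n$ or $D_n$. Its homology is that of the pure braid group with coefficients in Laurent polynomials. Settepanella proved that the monodromy acts trivially on $H_k(F,\Q)$ when $n$ is large with respect to $k$. We find, for every $n$, exactly the degrees $k$ in which the monodromy is trivial, and we show that the answer is the same over $\Z$ as over $\Q$. In these degrees the integral homology is free of known rank. We also find all the degrees in which an eigenvalue of a given prime order occurs.}

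\section{Introduction}

Let $(W,S)$ be a finite Coxeter system of rank $n$. Denote by $\A(W)$ its arrangement of reflection hyperplanes in $\C^n$, by $N=N(W)$ the number of hyperplanes, and by $Y=Y(W)$ the complement, whose fundamental group is the pure braid group of $W$. Thus
$$
N(A_n)=n(n+1)/2,\qquad N(B_n)=n^2,\qquad N(D_n)=n(n-1).
$$
If $Q$ is the product of linear forms defining the hyperplanes, the \emph{Milnor fibre} is the affine manifold $F=F(W)=Q^{-1}(1)$, of dimension $n-1$. Its \emph{monodromy} is multiplication by $e^{2\pi i/N}$. Let $R_\tau$ be the local system on $Y$ with fibre $\Q[\tau,\tau^{-1}]$ on which every meridian acts by $\tau$. Then $H^{k+1}(Y,R_\tau)\simeq H_k(F,\Q)$, and $\tau$ corresponds to the monodromy.

The analogous cohomology of the Artin groups was computed in \cite{DPS,DPSS}. For pure braid groups one knows degree one \cite{MP} and small ranks \cite{CS,De}. Settepanella \cite{Se} proved that the monodromy is trivial on $H_k(F,\Q)$ in the ranges
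\begin{equation}\label{old}
n\ge 3k+1\ \ (A_n),\qquad n\ge 2k+1\ \ (B_n),\qquad n\ge 3k+2\ \ (D_n).
\end{equation}
Miller and Tosteson \cite{MT} obtained triviality and freeness over $\Z$ in type $A$, in a smaller range. It is $n+1\ge 3k^2+8k+2$ in the arXiv text we consulted; the published version, as we recall it, has $n+1\ge 11k+5$. They left types $B$ and $D$ open. Recently Ma \cite{Ma} proved general vanishing lines for the homology of braid groups with coefficients in complex braided vector spaces. These apply to the individual eigenvalues in type $A$.

Our aim is to replace these sufficient conditions by a necessary and sufficient one, valid over $\Z$. Put
\begin{align*}
\nu(A_n)&=(e-2)\fl{(n+1)/e}, &&\text{$e$ the least integer $\ge3$ dividing $n$ or $n+1$},\\
\nu(B_n)&=n-n/p, &&\text{$p$ the least prime dividing $n$},\\
\nu(D_n)&=\fl{n/3} &&\text{if $n\not\equiv 2 \pmod 3$},\\
\nu(D_n)&=2\fl{(n+2)/4} &&\text{if $n\equiv 2 \pmod 3$}.
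\end{align*}
In the three theorems below $W$ is of type $A_n$ or $B_n$ with $n\ge2$, or of type $D_n$ with $n\ge4$.

\begin{thm}\label{main}
For $0\le k\le n-1$ the following are equivalent:

(i) $k<\nu(W)$;

(ii) the monodromy acts trivially on $H_k(F(W),\Z)$;

(iii) the monodromy acts trivially on $H_k(F(W),\Q)\simeq H^{k+1}(Y(W),R_\tau)$.
\end{thm}

In particular the ranges (\ref{old}) hold over $\Z$. None of the three thresholds can be lowered for any $k\ge1$, since $\nu(A_{3k})=\nu(B_{2k})=\nu(D_{3k+1})=k$. For a given rank, however, the true range is often much longer. For $A_{22}$, $B_{23}$ and $D_{14}$, (\ref{old}) gives $k\le 7$, $k\le 11$ and $k\le4$, while the exact ranges are $k\le17$, $k\le21$ and $k\le7$.

\begin{thm}\label{free}
Let $1=m_1,m_2,\dots,m_n$ be the exponents of $W$. For $k<\nu(W)$ the group $H_k(F(W),\Z)$ is free abelian, and its rank is the coefficient of $t^k$ in $\prod_{i=2}^n(1+m_it)$.
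\end{thm}

This is the integral form of \cite[Theorem 1.2]{Se}. In type $A$ it confirms, in these degrees, the conjecture of Cohen and Suciu \cite{CS} that the homology of $F$ has no torsion.

The number $\nu(W)$ comes from the following description of the eigenvalues. Set $e_d=d$ for $d$ odd and $e_d=2d$ for $d$ even.

\begin{thm}\label{eigen}
Let $d>1$ divide $N(W)$, and suppose that $(W,d)$ appears in the table
$$
\begin{array}{c|l|l}
W & d & \nu_d(W)\\ \hline
A_n & \text{a prime power} & (e_d-2)\fl{(n+1)/e_d}\\
B_n & \text{squarefree} & n-n/d\\
D_n & \text{an odd prime power} & (d-2)\fl{n/d}\\
D_n & 2 & 2\fl{(n+2)/4}
\end{array}
$$
Then the primitive $d$-th roots of unity are eigenvalues of the monodromy on $H_k(F(W),\C)$ if and only if $\nu_d(W)\le k\le n-1$.
\end{thm}

The first row of the table, and with it the rational statement in type $A$, can also be assembled from \cite[Theorem 1.2]{Ma}, \cite{DPS} and \cite{DSY}. The contributions of this paper are the optimal integral range in all three series and the exact answer in types $B$ and $D$.

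Our first tool is the filtration of Salvetti's complex used in \cite{DPS,Se}. The argument of \cite{Se} needs the monodromy to be semisimple, which may fail in characteristic $p$. Jordan blocks are detected there by Aomoto's complex, an idea found in \cite{De,PS}. The main new step is to give Aomoto's complex a substitute for the filtration, so that one induction covers all characteristics. Type $D_{4r+2}$ needs a finer estimate, and a class built from hyperelliptic curves shows that this estimate is sharp.

We also use the following theorem of Denham, Suciu and Yuzvinsky \cite[Corollary 1.4]{DSY}.

\medskip\noindent
\textbf{Propagation.} \emph{For a central arrangement of rank $n$, an eigenvalue of the monodromy on $H_k(F,\C)$ is an eigenvalue on $H_j(F,\C)$ for all $k\le j\le n-1$.}

\section{Salvetti's Complex and Aomoto's Complex}

In this section and the next, $W$ is any finite Coxeter group, possibly reducible or trivial. We order $S$, and write $W_J$ for the subgroup generated by $J\subset S$. Fix a field $K$, an element $\lambda\in K^*$ and an integer $d>1$, in one of two situations:

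(I) $\lambda$ is a root of unity whose order is divisible by $d$;

(II) $\lambda=1$ and $d$ is the characteristic of $K$.

\noindent
Let $K_\lambda$ be the rank one local system on $Y$ on which every meridian acts by $\lambda$. In each case we attach to $W$ a chain complex $C(W)$.

In case (I), $C(W)$ is Salvetti's complex, which computes $H_*(Y,K_\lambda)$ (see \cite{Sa1,Sa2} and \cite[\S\S2--3]{Se}). It has a basis $E(w,\Gamma)$, with $w\in W$ and $\Gamma\subset S$, where $E(w,\Gamma)$ has degree $|\Gamma|$. The boundary is
\begin{equation}\label{bd}
\partial E(w,\Gamma)=\sum_{s\in\Gamma}\sum_\beta(-1)^{l(\beta)+\mu(\Gamma,s)}\lambda^{(l(\beta)+l(w)-l(w\beta))/2}E(w\beta,\Gamma\setminus s).
\end{equation}
Here $\beta$ runs over the shortest representatives of $W_\Gamma/W_{\Gamma\setminus s}$, and $\mu(\Gamma,s)$ counts the elements of $\Gamma$ which are $\le s$.

In case (II), consider the Orlik--Solomon algebra $\OS=H^*(Y,K)$, with generators $a_H$ for $H\in\A(W)$ (see \cite{OT}). Put $\omega=\sum_H a_H$. Aomoto's complex is $\OS$ with the differential given by multiplication by $\omega$, and we let $C(W)$ be its linear dual.

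Brieskorn's decomposition \cite{OT} gives $C(W)=\bigoplus_X C_X$, where $X$ runs over the intersections of real reflection hyperplanes. The summand $C_X$ lies in degree $\operatorname{codim}X$. It is dual to the span of the products $a_{H_1}\cdots a_{H_j}$ with $H_1\cap\dots\cap H_j=X$ and $j=\operatorname{codim}X$. Hence the differential maps $C_X$ into $\bigoplus_{X'\supset X}C_{X'}$.

For $W\neq1$, the fibration $Q:Y\to\C^*$ gives the Wang sequence
\begin{equation}\label{wang}
\cdots\to H_k(F,K)\xrightarrow{\tau-\lambda}H_k(F,K)\xrightarrow{\ \iota\ }H_k(Y,K_\lambda)\xrightarrow{\ \delta\ }H_{k-1}(F,K)\to\cdots
\end{equation}
where $\tau$ is the monodromy (or its inverse, according to conventions), and $\tau^N=1$. The class $\omega$ is the pull-back by $Q$ of the generator of $H^1(\C^*)$. So for $\lambda=1$ the map $\iota\delta$ is, up to sign, the cap product with $\omega$, that is, the differential of $C(W)$.

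\begin{lemma}\label{link}
Let $W\ne1$.

(i) If $d\nmid N(W)$, then $C(W)$ is acyclic.

(ii) In case (I), the least $k$ with $H_k(C(W))\ne0$ is the least $k$ for which $\lambda$ is an eigenvalue of $\tau$ on $H_k(F,K)$.

(iii) In case (II), if $H_k(C(W))=0$, then all the Jordan blocks of $\tau$ on $H_k(F,K)$ with eigenvalue $1$ have size one.
\end{lemma}

\textbf{Proof:} Part (ii) is immediate from (\ref{wang}). It implies (i) in case (I), because $\lambda^N\ne1$. In case (II), the derivation $\theta$ of $\OS$ with $\theta a_H=1$ satisfies $\theta(\omega a)+\omega\,\theta a=Na$, which gives (i).

For (iii), put $V=H_k(F,K)$. Inside $H_k(Y,K)$ we have
$$
\im(\iota\delta)=\iota(\ker(\tau-1))\subset\iota(V)=\ker\delta\subset\ker(\iota\delta).
$$
By hypothesis the two ends coincide. Since $\ker\iota=\im(\tau-1)$, we get $V=\ker(\tau-1)+\im(\tau-1)$. The sum is direct by a dimension count. $\qed$

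\section{A filtration for the complex $C(W)$}

For $I\subset S$ we define a complex $T(W,I)$, with $T(W,\emptyset)=C(W)$.

In case (I), $T(W,I)$ is the quotient of $C(W)$ with basis the $E(w,\Gamma)$ such that $\Gamma\supset I$. For $I$ a final segment of $S$ these are the quotients considered in \cite{Se}.

In case (II) we use the Coxeter complex. The facets of the real arrangement are simplicial cones, indexed by the cosets $wW_{S\setminus L}$ with $L\subset S$ (see \cite{Bou}). The facet $\Phi$ indexed by $wW_{S\setminus L}$ has dimension $|L|$, and we call $L$ its \emph{type}. Put
$$
C_\Phi=\bigoplus_{X\supset\Phi}C_X .
$$
This is a subcomplex of $C(W)$. It is the dual of Aomoto's complex for the hyperplanes containing $\Phi$, so $w$ identifies it with $C(W_{S\setminus L})$.

Let $\Phi_i$ be the face of $\Phi$ whose type is obtained by deleting the $i$-th element of $L$, and let $\epsilon_i:C_\Phi\to C_{\Phi_i}$ be the inclusion. We define
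$$
T(W,I)=\bigoplus_{L\subset I}\ \bigoplus_{\Phi\text{ of type }L}C_\Phi[\,|L|\,],
$$
where $[m]$ raises degrees by $m$. The differential on the summand of $\Phi$ is $(-1)^{|L|}\partial+\sum_i(-1)^{i-1}\epsilon_i$.

In both cases a different order on $S$ gives an isomorphic complex.

\begin{prop}\label{axioms}
In both cases the following statements hold.

(i) Let $s\in S\setminus I$, $W'=W_{S\setminus s}$ and $m=[W:W']$. There is a long exact sequence
$$
\cdots\to H_k(T(W',I))^{\oplus m}\to H_k(T(W,I))\to H_k(T(W,I\cup s))\to H_{k-1}(T(W',I))^{\oplus m}\to\cdots
$$

(ii) $T(W_1\times W_2,I_1\sqcup I_2)\simeq T(W_1,I_1)\otimes T(W_2,I_2)$.

(iii) $H_k(T(W,S))=0$ for $k\ne|S|$.
\end{prop}

\textbf{Proof:} \emph{Case (I).} The kernel of $T(W,I)\to T(W,I\cup s)$ is spanned by the $E(w,\Gamma)$ with $I\subset\Gamma\subset S\setminus s$. It splits according to the coset $wW'$. If $u$ is the shortest element of a coset, then $l(uw')=l(u)+l(w')$ for $w'\in W'$. So by (\ref{bd}) the map $E(w',\Gamma)\mapsto E(uw',\Gamma)$ identifies $T(W',I)$ with the corresponding summand. This gives (i). Part (ii) follows from (\ref{bd}) and the additivity of length. Part (iii) holds because $T(W,S)$ lies in degree $|S|$.

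\emph{Case (II).} Order $S$ so that $s$ comes last. Then $T(W,I)$ is the subcomplex of $T(W,I\cup s)$ given by the types not containing $s$. The remaining facets are the cosets $wW_{(S\setminus s)\setminus L}$ with $L\subset I$, and each lies in a unique coset of $W'$. Those lying in one coset of $W'$ form, in the quotient complex, a copy of $T(W',I)[1]$. This gives (i).

For a product, the facets are products of facets, the algebra $\OS$ is the tensor product, and $\omega=\omega_1+\omega_2$. This gives (ii).

For (iii), let $n=|S|$ and filter $T(W,S)$ by the degree $j$ in $C(W)$. Only the maps $\epsilon_i$ survive in the graded complex, whose $j$-th piece is therefore
$$
\bigoplus_{\operatorname{codim}X=j}C_X\otimes\widetilde C_{*-1}(X\cap\Sigma).
$$
Here $\Sigma$ is the unit sphere of $\R^n$, triangulated by the facets, and $\widetilde C$ denotes augmented simplicial chains. The subcomplex $X\cap\Sigma$ is a sphere of dimension $n-j-1$, empty if $j=n$. Hence the $j$-th piece has homology only in total degree $j+(n-j)=n$. $\qed$

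\medskip
From now on the two cases are treated together. Put
$$
\gamma(W,I)=\sup\{\,|S|-k : H_k(T(W,I))\ne0\,\},\qquad\gamma(W)=\gamma(W,\emptyset),
$$
with $\sup\emptyset=-\infty$. The trivial group has $\gamma=0$. In the notation of Proposition \ref{axioms}, that proposition and Lemma \ref{link}(i) give
\begin{align}
\gamma(W,I)&\le\max\{\gamma(W',I)+1,\ \gamma(W,I\cup s)\},\label{a}\\
\gamma(W,I\cup s)&\le\max\{\gamma(W,I),\ \gamma(W',I)\},\label{b}\\
\gamma(W_1\times W_2,I_1\sqcup I_2)&=\gamma(W_1,I_1)+\gamma(W_2,I_2),\label{c}\\
\gamma(W,S)&\le0,\label{d}\\
\gamma(W)&=-\infty\quad\text{if }d\nmid N(W).\label{e}
\end{align}
For $S=\{s_1,\dots,s_n\}$ write $S_m=\{s_1,\dots,s_m\}$ and $S^m=S\setminus S_m$.

\begin{lemma}\label{chain}
Let $1\le r\le n$, and suppose that $S_m$ commutes with $S^{m+1}$ for all $m<r$. Then
$$
\gamma(W,S^r)\le1+\max_{0\le m<r}\gamma(W_{S_m}).
$$
\end{lemma}

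\textbf{Proof:} For $m<r$ apply (\ref{a}) with $I=S^{m+1}$ and $s=s_{m+1}$. Here $W'=W_{S_m}\times W_{S^{m+1}}$, so (\ref{c}) and (\ref{d}) give
$$
\gamma(W,S^{m+1})\le\max\{\gamma(W_{S_m})+1,\ \gamma(W,S^m)\}.
$$
Iterate down to $m=0$, where $\gamma(W,S^0)\le0=\gamma(W_{S_0})$. $\qed$

\section{Preparation for the Main Theorem}

We number the diagrams of $A_n$ and $B_n$ linearly, so that $W_{S_m}$ is $A_m$ and $B_m$ respectively. For $D_n$ we let $s_1,\dots,s_{n-2}$ form a path, with $s_{n-1}$ and $s_n$ both joined to $s_{n-2}$. Put
$$
\rho_d(n)=\#\{1\le m\le n: d\mid m(m+1)/2\}.
$$
If $d$ is a prime power, then $d\mid m(m+1)/2$ means that $e_d$ divides $m$ or $m+1$. In that case
\begin{equation}\label{rho}
\rho_d(n)=\fl{n/e_d}+\fl{(n+1)/e_d},
\end{equation}
and $n-\rho_d(n)=\nu_d(A_n)$ whenever $d\mid N(A_n)$.

\begin{prop}\label{vanish}
Assume (I) or (II). If $d\mid N(W)$ and $(W,d)$ appears in the table of Theorem \ref{eigen}, then $H_k(C(W))=0$ for all $k<\nu_d(W)$.
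\end{prop}

\textbf{Proof:} We must show that $\gamma(W)\le n-\nu_d(W)$.

\emph{Types $A$ and $B$.} We claim that, for every $d>1$ and $n\ge0$,
\begin{equation}\label{AB}
\gamma(A_n)\le\rho_d(n),\qquad\gamma(B_n)\le\#\{1\le m\le n:d\mid m^2\}.
\end{equation}
This is clear for $n=0$, and we proceed by induction. If $d\nmid N(W)$, use (\ref{e}). If $d\mid N(W)$, the right-hand side increases by one from $n-1$ to $n$, and Lemma \ref{chain} with $r=n$ applies. For squarefree $d\mid n^2$ the second bound equals $n/d$. This settles the first two rows of the table.

\emph{Type $D$.} Lemma \ref{chain} and (\ref{AB}) give
\begin{equation}\label{tail}
\gamma(W,S^r)\le1+\rho_d(r-1)
\end{equation}
for $W=A_n$ with $1\le r\le n$, and for $W=D_n$ with $1\le r\le n-2$.

Let $W=D_n$, $W'=W_{S\setminus s_n}$ and $W''=W_{S\setminus s_{n-1}}$. Both subgroups are of type $A_{n-1}$. Applying (\ref{a}) to $s_n$ and then to $s_{n-1}$,
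$$
\gamma(D_n)\le\max\{\gamma(W')+1,\ \gamma(W'',\{s_n\})+1,\ \gamma(D_n,S^{n-2})\}.
$$
By (\ref{b}), $\gamma(W'',\{s_n\})\le\max\{\gamma(A_{n-1}),\gamma(A_{n-2})\}$. With (\ref{AB}) and (\ref{tail}) we obtain
\begin{equation}\label{D}
\gamma(D_n)\le1+\rho_d(n-1).
\end{equation}
By (\ref{rho}), $n-1-\rho_d(n-1)$ equals $\nu_d(D_n)$ in the last two rows of the table, except when $d=2$ and $n\equiv2\pmod4$. There it equals $\nu_2(D_n)-1$.

So let $d=2$ and $n=4r+2$ with $r\ge1$. We need $\gamma(D_n)\le2r$. This time we begin at the branch node $u=s_{n-2}$. Applying (\ref{a}) to $u$, $s_n$ and $s_{n-1}$ in turn, we see that $\gamma(D_n)$ is at most the largest of
$$
\gamma(W_{S\setminus u})+1,\quad\gamma(W',\{u\})+1,\quad\gamma(W'',\{u,s_n\})+1,\quad\gamma(D_n,S^{n-3}).
$$
The groups $W_{S\setminus u}$ and $W_{S\setminus\{u,s_n\}}$ each have a direct factor $A_1$, so they have $\gamma=-\infty$ by (\ref{c}) and (\ref{e}). Also $\gamma(W')=-\infty$, because $N(W')=(2r+1)(4r+1)$ is odd. By (\ref{b}), the first two terms are therefore $-\infty$.

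Since $u,s_n$ are the last two nodes of $W''$, (\ref{tail}) bounds the other two terms by $2+\rho_2(n-4)$ and $1+\rho_2(n-4)$. Finally, $\rho_2(4r-2)=2r-2$. $\qed$

\medskip
We now show that these bounds are attained over $\C$.

\begin{prop}\label{sharp}
If $d\mid N(W)$ and $(W,d)$ appears in the table of Theorem \ref{eigen}, then $H^{\nu_d(W)}(Y(W),\C_\lambda)\ne0$ for some $\lambda$ of order $d$.
\end{prop}

\textbf{Proof:} \emph{Types $A$ and $B$.} Here the classes come from the Artin groups, whose cohomology is found in \cite{DPS,DPSS}. We recompute the part we need with the bar complex, as is done in \cite{Ca,Ho}.

Let $q$ be a root of unity of order $e\ge3$. Let $L_q$ be the rank one local system on $Y/W$ on which the standard generators of the Artin group act by $-q$. It pulls back to $\C_{q^2}$, so by transfer $H^*(Y/W,L_q)$ injects into $H^*(Y,\C_{q^2})$.

By \cite{Sa2}, $H^*(Y/W,L_q)$ is computed by a complex with one generator $f_\Gamma$ in degree $|\Gamma|$ for each $\Gamma\subset S$, and coboundary
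$$
f_\Gamma\longmapsto\sum_{s\notin\Gamma}(-1)^{\mu(\Gamma,s)}\frac{W_{\Gamma\cup s}(q)}{W_\Gamma(q)}f_{\Gamma\cup s}.
$$
The quotients of Poincar\'e polynomials are taken before specializing $q$. With $[i]=(q^i-1)/(q-1)$, the Poincar\'e polynomials of $A_{m-1}$ and $B_m$ are $[m]!$ and $[m]!\prod_{i=1}^m(1+q^i)$.

Let $P$ be the algebra with basis $x_0,x_1,\dots$, and $M$ the right $P$-module with basis $y_0,y_1,\dots$, both graded by the index (the \emph{weight}), where
$$
x_ax_b=\binom{a+b}{b}_{\!q}x_{a+b},\qquad y_ax_b=\binom{a+b}{b}_{\!q}\prod_{i=a+1}^{a+b}(1+q^i)\;y_{a+b}.
$$
The subsets $\Gamma$ for $A_{m-1}$ correspond to the compositions $(i_1,\dots,i_c)$ of $m$. Those for $B_m$ correspond to the tuples $(i_0;i_1,\dots,i_c)$ of sum $m$, where only $i_0$ may be zero. In both cases $|\Gamma|=m-c$. After changing the signs of the $f_\Gamma$, the complex becomes the weight $m$ part of a reduced bar complex. Hence
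\begin{equation}\label{tor}
H^{m-c}(Y/W,L_q)\simeq
\begin{cases}
\Tor^P_c(\C,\C)_m & \text{for }W=A_{m-1},\\
\Tor^P_c(M,\C)_m & \text{for }W=B_m.
\end{cases}
\end{equation}

By the $q$-Lucas theorem, $P=P_0\otimes\C[x_e]$ with $P_0=\C[x_1]/(x_1^e)$. If $x_e$ kills a module, the K\"unneth formula shows that its $\Tor$ over $P$ contains its $\Tor$ over $P_0$. For $0<b<e$, the minimal $P_0$-resolution of $P_0/(x_1^b)$ has differentials $x_1^b,x_1^{e-b},x_1^b,\dots$. So $\Tor_{2i}$ of this module is nonzero in weight $ie$, and $\Tor_{2i+1}$ is nonzero in weight $ie+b$.

For $A_n$ take $e=e_d$, so that $q^2$ has order $d$, and take $b=1$. We have $n+1=ie$ or $n+1=ie+1$. In both cases (\ref{tor}) gives a nonzero class of degree $i(e-2)=\nu_d(A_n)$.

For $B_n$ take $e=2d$. Then $q^d=-1$, so $x_e$ kills $M$. Moreover $y_ax_1=[2a+2]\,y_{a+1}$ vanishes exactly when $d\mid a+1$. Thus $y_0,\dots,y_{d-1}$ span a direct summand of $M$ isomorphic to $P_0/(x_1^d)$, and $\Tor^P_c(M,\C)$ is nonzero in weight $cd$ for every $c$. Taking $c=n/d$ gives a nonzero class of degree $n-n/d$.

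\emph{Type $D$.} Let $\Conf_n\subset\C^n$ be the space of $n$-tuples of distinct points, so that $\Conf_n\simeq Y(A_{n-1})\times\C$. Put $\Delta_n(u)=\prod_{i<j}(u_i-u_j)$. The map
$$
\pi:Y(D_n)\lgr\Conf_n,\qquad\pi(z)=(z_1^2,\dots,z_n^2),
$$
is the quotient by $\{\pm1\}^n$. Since $Q=\Delta_n\circ\pi$, it pulls $\C_\lambda$ back to $\C_\lambda$.

For $J\subset\{1,\dots,n\}$ let $U_J\subset\Conf_n$ be the open set where $u_i\neq0$ for all $i\in J$. Let $\mathcal S_J$ be the local system on $U_J$ spanned by $\prod_{i\in J}u_i^{1/2}$. The isotypic components of $\pi_*\C$ are the extensions by zero of the $\mathcal S_J$. The divisors $u_i=0$ are smooth and disjoint, and $\mathcal S_J$ has monodromy $-1$ around the removed ones. So the extension by zero is also the derived direct image, and
$$
H^*(Y(D_n),\C_\lambda)\simeq\bigoplus_JH^*(U_J,\C_\lambda\otimes\mathcal S_J).
$$

The summand $J=\emptyset$ is $H^*(Y(A_{n-1}),\C_\lambda)$. By type $A$, it settles the odd prime powers, and also $d=2$ for $n\equiv0,1\pmod4$.

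Let now $\lambda=-1$. For $J=\{1,\dots,n\}$ we regard the origin as one more point of the configuration, and the summand becomes $H^*(Y(A_n),\C_{-1})$. If $n=4r+3$, it is nonzero in degree $2r+2=\nu_2(D_n)$.

There remains $n=4r+2$ with $r\ge1$. Take $J=\{1,\dots,a\}$, where $a=4r+1$. Translating both the configuration and the origin by $v\in\C$ identifies $U_J\times\C$ with
$$
Z=\{(u,v,w):u\in\Conf_a,\ \ v,w\in\C\setminus\{u_1,\dots,u_a\}\}.
$$
Here $w$ is the translate of $u_n$, and $v=w$ is allowed. Put $g_u(x)=\prod_{i=1}^a(x-u_i)$. Our local system becomes the one spanned by $(\Delta_a(u)g_u(v)g_u(w))^{1/2}$.

The cohomology of $\C\setminus\{u_1,\dots,u_a\}$ with coefficients in $g_u^{1/2}$ is concentrated in degree one. As $a$ is odd, it is $H^1$ of the smooth projective curve $y^2=g_u(x)$, of genus $2r$. These spaces form a local system $\mathcal V$ of rank $4r>0$ on $\Conf_a$. The Leray spectral sequence of the fibre bundle $Z\to\Conf_a$ has a single nonzero row, so
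$$
H^{k+2}(U_J,\C_{-1}\otimes\mathcal S_J)\simeq H^k(\Conf_a,\C_{-1}\otimes\mathcal V\otimes\mathcal V).
$$
The intersection form makes $\mathcal V$ self-dual. Hence $\mathcal V\otimes\mathcal V\simeq\operatorname{End}\mathcal V$, and the trace splits off a constant summand. By type $A$, $H^{2r}(\Conf_{4r+1},\C_{-1})\ne0$. We obtain a nonzero class of degree $2r+2=\nu_2(D_n)$. $\qed$

\section{Proof of the Main Theorem}

\textbf{Proof of theorem \ref{eigen}:} Homology with coefficients in $\C_\lambda$ is dual to cohomology with coefficients in $\C_{\lambda^{-1}}$. So Propositions \ref{vanish} and \ref{sharp}, with Lemma \ref{link}(ii), show that some primitive $d$-th root of unity first appears as an eigenvalue in degree $\nu_d(W)$. The monodromy is defined over $\Q$, so the same holds for all of them. Propagation gives the degrees up to $n-1$, and the affine manifold $F$ has no homology above that degree. $\qed$

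\begin{lemma}\label{min}
$\nu(W)$ is the minimum of $\nu_p(W)$ over the primes $p$ dividing $N(W)$.
\end{lemma}

\textbf{Proof:} This is clear for $B_n$. By (\ref{rho}), $\rho_p(n)$ does not increase when $e_p$ increases. The least integer $\ge3$ dividing $n$ or $n+1$ is $4$ or an odd prime, so it is the least $e_p$ with $p\mid N(A_n)$. This settles $A_n$.

For $D_n$ we saw that $\nu_p\ge n-1-\rho_p(n-1)$, with equality unless $p=2$ and $n\equiv2\pmod4$. Hence the minimum is $\nu_3$ if $n\not\equiv2\pmod3$. It is $\nu_2$ if $n\equiv2\pmod3$ and $n\not\equiv2\pmod4$.

In the remaining case $n\equiv2\pmod{12}$, so $n\ge14$. Every odd prime $p\mid n(n-1)$ is then at least $5$, and $\nu_p\ge3(n-1)/5>n/2$. Therefore $\nu_p\ge n/2+1=\nu_2$. $\qed$

\medskip
\textbf{Proof of theorems \ref{main} and \ref{free}:} Let $K$ be an algebraically closed field and let $k<\nu(W)$. We claim that $\tau$ is the identity on $H_k(F,K)$.

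For any pair $(K,\lambda)$ satisfying (I) or (II) with $d=p$ prime, $C(W)$ has no homology in degrees below $\nu(W)$. This follows from Lemma \ref{link}(i) if $p\nmid N$, and from Proposition \ref{vanish} and Lemma \ref{min} if $p\mid N$.

The eigenvalues of $\tau$ are roots of unity, and any root of unity $\lambda\ne1$ satisfies (I) for some prime $d$. By Lemma \ref{link}(ii), $\tau$ is thus unipotent on $H_k(F,K)$. In characteristic zero the claim follows from $\tau^N=1$. In positive characteristic it follows from case (II) and Lemma \ref{link}(iii).

The sequence (\ref{wang}) with $\lambda=1$ now gives
$$
\dim H_k(Y,K)=\dim H_k(F,K)+\dim H_{k-1}(F,K)\qquad(k<\nu(W)).
$$
The Poincar\'e polynomial of $Y$ is $\prod_{i=1}^n(1+m_it)$ over every field \cite{OT}. By induction on $k$, $\dim H_k(F,K)$ is the coefficient of $t^k$ in $\prod_{i=2}^n(1+m_it)$, whatever the characteristic of $K$. The groups $H_k(F,\Z)$ are finitely generated, so by the universal coefficients theorem they are free of that rank. This proves theorem \ref{free}.

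For $k<\nu(W)$ the group $H_k(F,\Z)$ therefore embeds in $H_k(F,\C)$, where $\tau$ is the identity. So (i) implies (ii) in theorem \ref{main}, and clearly (ii) implies (iii). Finally, let $\nu(W)\le k\le n-1$, and choose a prime $p\mid N$ with $\nu_p(W)=\nu(W)$. By theorem \ref{eigen} the monodromy has an eigenvalue of order $p$ on $H_k(F,\C)$, so (iii) fails. $\qed$

\begin{rem}
Theorem \ref{eigen} does not cover every order $d$. The inequalities (\ref{AB}) and (\ref{D}) hold for all $d>1$, so they bound from below the first degree in which an eigenvalue of order $d$ can occur. We have not determined that degree in general, and we do not claim that these bounds are always attained. In type $A$, the first case they leave undecided is whether the primitive sixth roots of unity occur on $H_6(F(A_8),\C)$.
\end{rem}

\end{document}
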